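\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\B{\mathcal B}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\V{\mathtt V}
\def\X{\mathtt X}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\r{{\rm r}}
\def\ac{{\rm ac}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\slim}{s-lim}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Quantum walks with an anisotropic coin:\\
an elementary proof of the weak limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
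\maketitle

\begin{abstract}
We give a short, self-contained proof of the weak limit theorem of Richard, Suzuki and
Tiedra de Aldecoa for quantum walks on $\Z$ whose coin may have different limits at the
two ends of the lattice. One pointwise estimate, obtained from a telescoping sum, yields
both the absence of singular continuous spectrum and the existence and completeness of
the wave operators. The proof needs no Mourre theory, resolvent estimates, Jost solutions
or trace class theorem, and it works for all coins converging at a summable rate.
\end{abstract}

\textbf{2010 Mathematics Subject Classification:} 47A40, 47A10, 46N50, 60F05.

\smallskip

\textbf{Keywords:} Quantum walks, weak limit theorem, wave operators, singular continuous
spectrum.

\section{Introduction}\label{sec_intro}

Konno \cite{Kon02,Kon05} discovered that the position of a homogeneous quantum walk on
$\Z$, divided by the time, has an explicit limit law. In the two papers \cite{RST1,RST2},
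Richard, Suzuki and Tiedra de Aldecoa extended this result to walks that become
homogeneous only at infinity, with two unrelated limits on the left and on the right. The
purpose of this note is to prove their theorem by elementary means, without using any
result of those papers.

The walks in question have an evolution operator $U=SC$ in $\H:=\ell^2(\Z,\C^2)$. Here $S$
moves the two components of a state in opposite directions, and $C$ multiplies by matrices
$C(x)\in{\rm U}(2)$. We assume that there are $C_\ell,C_\r\in{\rm U}(2)$ with
\begin{equation}\label{eq_summable}
\sum_{x<0}|C(x)-C_\ell|+\sum_{x\ge0}|C(x)-C_\r|<\infty.
\end{equation}
This is weaker than the hypothesis of \cite{RST1,RST2}, where the summands are
$O(|x|^{-1-\varepsilon})$. No other condition is imposed. In particular, the numbers
$a_\ell:=|(C_\ell)_{1,1}|$ and $a_\r:=|(C_\r)_{1,1}|$ are arbitrary in $[0,1]$, and the
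diagonal of $C(x)$ may vanish.

Let $\X_n$ be the position at time $n$ of a walker with initial state $\Psi_{\rm in}$. The
weak limit theorem \cite[Thms.~4.3 \& 4.8]{RST2} asserts that the law of $\X_n/n$ converges
to
\begin{equation}\label{eq_law}
\begin{split}
\mu_\V(\d\upsilon)
&=\kappa_0\,\delta_0(\d\upsilon)+\kappa_\ell\,\delta_{-1}(\d\upsilon)
+\kappa_\r\,\delta_1(\d\upsilon)\\
&\quad+\tfrac12\chi_{[-a_\ell,0)}(\upsilon)w_\ell(\upsilon)f_{\rm K}(\upsilon,a_\ell)\,\d\upsilon
+\tfrac12\chi_{(0,a_\r]}(\upsilon)w_\r(\upsilon)f_{\rm K}(\upsilon,a_\r)\,\d\upsilon,
\end{split}
\end{equation}
where $f_{\rm K}$ is the Konno function, $\kappa_0$ is the squared norm of the pure point
part of $\Psi_{\rm in}$, and $\kappa_\ell,\kappa_\r,w_\ell,w_\r$ are given explicitly in
terms of wave operators. Since the work of Suzuki \cite{Suz16}, such a result is known to
rest on two facts:
\begin{enumerate}
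\item[(i)] $U$ has no singular continuous spectrum;
\item[(ii)] the wave operators exist and are complete.
\end{enumerate}
In \cite{RST1,RST2}, both are derived from the Mourre theory of unitary operators
\cite{FRT13}. This requires a conjugate operator, regularity estimates for it, and an
extension of the theory to two Hilbert spaces. Alternatively, (ii) can be obtained from
trace class scattering theory, as in \cite{Suz16} when $C_\ell=C_\r$ and in \cite{Tie19}
for anisotropic coins, but this gives no information on (i). Other proofs of (i) use
commutator methods \cite{ABJ15}, or Jost solutions and a limiting absorption principle.
The latter method was applied in \cite{MSSSS} to summable perturbations of one constant
coin, and in \cite{MSW} to a class of long-range coins with $0<a_\ell=a_\r<1$.

We obtain (i) and (ii) together from the inequality
\begin{equation}\label{eq_key_intro}
|\Psi(x)|^2\le c\,\|\Psi\|\,\|(U-z)\Psi\|,\quad\Psi\in\H,
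\end{equation}
valid for $x$ large and $z$ in the interior of the spectrum of $SC_\r$, and from its mirror
image on the left. It is an analogue of the one-dimensional bound
$\|f\|_\infty^2\le\|f\|_2\|f'\|_2$, and we prove it in Section \ref{sec_estimate} by summing
the increments of a quadratic form. In Section \ref{sec_scattering}, we deduce (i) in
Proposition \ref{prop_sc} and (ii) in Theorem \ref{thm_wave}, and we identify the initial
sets of the wave operators. Section \ref{sec_limit} contains the weak limit theorem
(Theorem \ref{thm_limit}) and the formula \eqref{eq_law} (Theorem \ref{thm_density}). Along
the way we recover Theorem 3.3 and Propositions 3.4 and 4.1 of \cite{RST2}. The abstract
criteria of \cite[Sec.~2]{RST2} are neither used nor reproved. Beyond the spectral theorem
and basic Fourier analysis, the only tool is L\'evy's continuity theorem.

Several ingredients are borrowed. Our quadratic form is a version of the Tur\'an
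determinant, which was used to prove absolute continuity for Jacobi matrices by M\'at\'e,
Nevai and Dombrowski \cite{MN83,DN86}; see also \cite{Dom87}. The identity
\eqref{eq_scalar} is a simple instance of the ``magic formula'' of \cite{DKS10}. The
passage from bounds on spectral measures to wave operators is the smoothness argument of
Kato \cite{Kat66,Kat68}, in the local form due to Lavine \cite{Lav72}, which is also used
in \cite{RST2}. The analysis of the homogeneous walks goes back to Grimmett, Janson and
Scudo \cite{GJS04}, and Section \ref{sec_limit} follows the plan of \cite{Suz16,RST2}. Our
contribution is the estimate \eqref{eq_key_intro} for quantum walks, and the observation
that, with a compactness argument, it replaces all of the spectral machinery above.

\section{A pointwise estimate on a half-line}\label{sec_estimate}

We write $|\cdot|$ for the norms of vectors in $\C^2$ and of $2\times2$ matrices, and
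$\|\cdot\|$ for the norm of $\H$. Scalar products are linear in the second argument. A
\emph{basis vector at $x$} is one of the two vectors of the canonical basis of $\H$
supported at $x\in\Z$. The position operator is $(Q\Psi)(x):=x\Psi(x)$, and $U:=SC$ with
$$
(S\Psi)(x):=\begin{pmatrix}\Psi^{(0)}(x+1)\\\Psi^{(1)}(x-1)\end{pmatrix},
\quad(C\Psi)(x):=C(x)\Psi(x),\quad C(x)\in{\rm U}(2).
$$
The spectral measure of $U$ on the unit circle $\T$ is $E^U$, and $E^U_{\rm p}$, $E^U_\ac$
are the projections onto its pure point and absolutely continuous subspaces. The following
holds throughout the paper.

\begin{Assumption}[Summability]\label{ass}
There are $C_\ell,C_\r\in{\rm U}(2)$ for which \eqref{eq_summable} is satisfied.
\end{Assumption}

For $\star\in\{\ell,\r\}$, let $U_\star:=SC_\star$. Choose $\varphi_\star,\theta_\star\in\R$
such that $\det C_\star=\e^{2i\varphi_\star}$ and
$(C_\star)_{1,1}=a_\star\e^{i(\varphi_\star+\theta_\star)}$ with $a_\star\in[0,1]$, and set
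$$
h_\star(z):=2\re\big(\e^{-i\varphi_\star}z\big),\quad z\in\T.
$$
The Fourier transform $\widehat\Psi(k):=\sum_x\e^{-ikx}\Psi(x)$, $k\in\R/2\pi\Z$, turns
$U_\star$ into multiplication by
$\widehat U_\star(k):={\rm diag}(\e^{ik},\e^{-ik})\,C_\star$. The matrix
$A:=\e^{-i\varphi_\star}\widehat U_\star(k)$ lies in ${\rm SU}(2)$, so $A+A^*$ is the scalar
$2\re A_{1,1}=2a_\star\cos(k+\theta_\star)$. In other words,
\begin{equation}\label{eq_scalar}
\big(h_\star(U_\star)\Psi\big)(x)
=a_\star\e^{i\theta_\star}\Psi(x+1)+a_\star\e^{-i\theta_\star}\Psi(x-1).
\end{equation}
The eigenvalues of $\widehat U_\star(k)$ are the solutions of
$h_\star(z)=2a_\star\cos(k+\theta_\star)$, and thus
$\sigma(U_\star)=\{|h_\star|\le2a_\star\}$. If $a_\star=0$, this set has two points and
$E^{U_\star}_\ac=0$. If $a_\star>0$, then $E^{U_\star}_\ac=1$, because $h_\star(U_\star)$ is
purely absolutely continuous and $h_\star$ maps null sets to null sets. We define the open
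sets of \emph{bands} and \emph{gaps}
$$
\B_\star:=\{z\in\T\mid|h_\star(z)|<2a_\star\},\quad
\G_\star:=\{z\in\T\mid|h_\star(z)|>2a_\star\}.
$$

\begin{Lemma}[Pointwise estimate]\label{lemma_key}
For each closed arc $\Lambda\subset\B_\r$ there exist $R\in\N$ and $c>0$ such that
$$
|\Psi(x)|^2\le c\,\|\Psi\|\,\|(U-z)\Psi\|
\quad\hbox{for all $\Psi\in\H$, $z\in\Lambda$ and $x\ge R$.}
$$
The same is true for $\Lambda\subset\B_\ell$ and $x\le-R$.
\end{Lemma}

\begin{proof}
Let $\Lambda\subset\B_\r$, and drop the index $\r$ from $a_\r,\theta_\r,h_\r$. Set
$d(x):=|C(x)-C_\r|$ and $\gamma:=\min_\Lambda(a-|h|/2)>0$, and choose $R$ with
$\sum_{x\ge R}d(x)\le\gamma/16$. Given $\Psi\in\H$ and $z\in\Lambda$, put
$u(x):=\e^{i\theta x}\Psi(x)$ and $g:=\big(h(U_\r)-h(z)\big)\Psi$. Then \eqref{eq_scalar}
reads
$$
a\,u(x+1)+a\,u(x-1)-h(z)u(x)=\e^{i\theta x}g(x).
$$
The quantity
$$
N(x):=a|u(x)|^2+a|u(x+1)|^2-h(z)\re\langle u(x),u(x+1)\rangle
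$$
tends to $0$ at infinity and satisfies
\begin{gather*}
N(x)\ge\gamma\big(|\Psi(x)|^2+|\Psi(x+1)|^2\big),\\
N(x)-N(x-1)=\re\big\langle u(x+1)-u(x-1),\e^{i\theta x}g(x)\big\rangle.
\end{gather*}
Summing the increments up to $+\infty$, we find for $M:=\sup_{x\ge R}|\Psi(x)|<\infty$ that
\begin{equation}\label{eq_sum}
\gamma M^2\le\sum_{y>R}\big(|\Psi(y-1)|+|\Psi(y+1)|\big)|g(y)|.
\end{equation}
Now write $g=g_1+g_2$ with $g_1:=\big(h(U)-h(z)\big)\Psi$ and
$g_2:=\big(h(U_\r)-h(U)\big)\Psi$. The spectral theorem gives
$\|g_1\|\le2\|(U-z)\Psi\|$. Since $U-U_\r=S(C-C_\r)$ and $U^*-U_\r^*=(C-C_\r)^*S^*$, we also
have
$$
|g_2(y)|\le\big(d(y-1)+2d(y)+d(y+1)\big)M,\quad y>R.
$$
Hence \eqref{eq_sum} and the Cauchy--Schwarz inequality imply
$$
\gamma M^2\le4\|\Psi\|\,\|(U-z)\Psi\|+8M^2\sum_{y\ge R}d(y).
$$
The last term is at most $\gamma M^2/2$, so the claim holds with $c=8/\gamma$. For
$\Lambda\subset\B_\ell$, use $C_\ell$ instead of $C_\r$ and sum the increments from
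$-\infty$.
\end{proof}

\begin{Corollary}\label{cor_smooth}
Let $\Lambda\subset\B_\star$, $R$ and $c$ be as in Lemma \ref{lemma_key}. Let $\zeta$ be a
basis vector at $x$, with $x\ge R$ if $\star=\r$ and $x\le-R$ if $\star=\ell$. Then
$E^U(\Lambda)\zeta\in E^U_\ac\H$, and
\begin{equation}\label{eq_smooth}
\sum_{n\in\Z}|\langle\zeta,U^n\Psi\rangle|^2\le2\pi c\,\|\Psi\|^2
\quad\hbox{for all $\Psi\in E^U(\Lambda)\H$.}
\end{equation}
\end{Corollary}

\begin{proof}
Let $I\subset\Lambda$ be an arc of length $|I|$, let $z\in I$, and set $\Phi:=E^U(I)\zeta$.
Then
$$
\|\Phi\|^4=|\langle\zeta,\Phi\rangle|^2\le|\Phi(x)|^2
\le c\,\|\Phi\|\,\|(U-z)\Phi\|\le c\,|I|\,\|\Phi\|^2.
$$
So $\|E^U(I)\zeta\|^2\le c\,|I|$, and the spectral measure of $E^U(\Lambda)\zeta$ has a
density bounded by $c$ with respect to arc length. For each trigonometric polynomial
$p(z)=\sum_np_nz^n$, Parseval's identity then gives
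$$
\Big|\sum_np_n\langle\zeta,U^n\Psi\rangle\Big|
=\big|\big\langle p(U)^*E^U(\Lambda)\zeta,\Psi\big\rangle\big|
\le\Big(2\pi c\sum_n|p_n|^2\Big)^{1/2}\|\Psi\|,
$$
which is \eqref{eq_smooth} by duality.
\end{proof}

Both results also hold for $U_\star$ in place of $U$, with the same $R$ and $c$, since then
$d=0$.

\section{Scattering theory}\label{sec_scattering}

Let $j_\r:=\chi_{[0,\infty)}(Q)$ and $j_\ell:=1-j_\r$. By Assumption \ref{ass}, the operator
$$
j_\star U-U_\star j_\star=j_\star S(C-C_\star)+[j_\star,U_\star]
$$
has absolutely summable matrix entries, so it is compact. The same is then true of
$j_\star U^n-U_\star^nj_\star$ for all $n\in\Z$, and uniform approximation by trigonometric
polynomials shows that
\begin{equation}\label{eq_compact}
j_\star f(U)-f(U_\star)j_\star\quad\hbox{is compact for each $f\in C(\T)$.}
\end{equation}
Taking $f=1$ on $\Lambda$ and $f=0$ on $\sigma(U_\star)$, we see in particular that
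\begin{equation}\label{eq_gap}
j_\star E^U(\Lambda)\quad\hbox{is compact for each closed arc $\Lambda\subset\G_\star$.}
\end{equation}

Call a closed arc \emph{regular} if it avoids the finite set
$\tau:=\{|h_\ell|=2a_\ell\}\cup\{|h_\r|=2a_\r\}$. For each $\star$, a regular arc lies either
in $\B_\star$ or in $\G_\star$. Moreover, $\T\setminus\tau$ is a countable union of regular
arcs.

\begin{Proposition}\label{prop_sc}
The operator $U$ has no singular continuous spectrum, and it has finitely many eigenvalues,
counted with multiplicity, in each regular arc.
\end{Proposition}

\begin{proof}
Let $\Lambda$ be regular and $P:=(1-E^U_\ac)E^U(\Lambda)$. If $\Lambda\subset\B_\star$, then
by Corollary \ref{cor_smooth} the operator $Pj_\star$ annihilates all but finitely many
basis vectors. If $\Lambda\subset\G_\star$, then $Pj_\star$ is compact by \eqref{eq_gap}. So
the projection $P=Pj_\ell+Pj_\r$ is compact. Its range is therefore finite-dimensional and
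invariant under $U$, hence spanned by eigenvectors. The finite set $\tau$ carries no
continuous measure, and the claim follows.
\end{proof}

\begin{Theorem}[Existence and completeness]\label{thm_wave}
For $\star\in\{\ell,\r\}$, the limits
$$
W_\star^\pm:=\slim_{n\to\pm\infty}U^{-n}j_\star U_\star^nE^{U_\star}_\ac
\quad\hbox{and}\quad
\Omega_\star^\pm:=\slim_{n\to\pm\infty}U_\star^{-n}j_\star U^nE^U_\ac
$$
exist. They satisfy $\Omega_\star^\pm=(W_\star^\pm)^*$ and
$f(U)W_\star^\pm=W_\star^\pm f(U_\star)$ for all bounded Borel functions $f$, and
\begin{equation}\label{eq_complete}
W_\ell^\pm(W_\ell^\pm)^*+W_\r^\pm(W_\r^\pm)^*=E^U_\ac.
\end{equation}
\end{Theorem}

\begin{proof}
We prove existence for $\star=\r$, the other case being its mirror image. Let $(U_1,U_2)$ be
either $(U,U_\r)$ or $(U_\r,U)$. By density, it suffices to show that
$U_2^{-n}j_\r U_1^n\Psi$ converges for $\Psi\in E^{U_1}(\Lambda)E^{U_1}_\ac\H$ with $\Lambda$
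regular. For such $\Psi$, the Riemann--Lebesgue lemma gives $U_1^n\Psi\to0$ weakly. If
$\Lambda\subset\G_\r$, the limit is thus $0$, by \eqref{eq_gap} or because
$E^{U_\r}(\Lambda)=0$.

Suppose that $\Lambda\subset\B_\r$. Choose $f\in C(\T,[0,1])$ equal to $1$ on $\Lambda$ and
supported in a closed arc $\Lambda'\subset\B_\r$. Take $R$ and $c$ as in Lemma
\ref{lemma_key} for $\Lambda'$, and let $P_R:=\chi_{(R,\infty)}(Q)$. Since $j_\r-P_R$ has
finite rank, \eqref{eq_compact} or its adjoint shows that $j_\r f(U_1)-f(U_2)P_R$ is
compact. As $f(U_1)\Psi=\Psi$, we may therefore replace $U_2^{-n}j_\r U_1^n\Psi$ by
$$
\Psi_n:=f(U_2)U_2^{-n}P_RU_1^n\Psi.
$$
The operator $D:=P_RU_1-U_2P_R$ has absolutely summable entries
$D_{\zeta'\zeta}:=\langle\zeta',D\zeta\rangle$, which vanish unless both basis vectors
$\zeta,\zeta'$ are at sites $x\ge R$. For $\Phi\in\H$ and $m<n$, a telescoping sum gives
$$
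\langle\Phi,\Psi_n-\Psi_m\rangle
=\sum_{\zeta,\zeta'}D_{\zeta'\zeta}\sum_{t=m}^{n-1}
\big\langle U_2^{t+1}f(U_2)\Phi,\zeta'\big\rangle\big\langle\zeta,U_1^t\Psi\big\rangle.
$$
Applying the Cauchy--Schwarz inequality and \eqref{eq_smooth} for $U_2$, and taking the
supremum over $\|\Phi\|=1$, we get
$$
\|\Psi_n-\Psi_m\|\le\sqrt{2\pi c}\,\sum_{\zeta,\zeta'}|D_{\zeta'\zeta}|
\Big(\sum_{t=m}^{n-1}|\langle\zeta,U_1^t\Psi\rangle|^2\Big)^{1/2}.
$$
By \eqref{eq_smooth} for $U_1$, the inner sums that contribute are bounded by
$2\pi c\|\Psi\|^2$, and each tends to $0$ as $m,n\to+\infty$ or $m,n\to-\infty$. Dominated
convergence shows that $\Psi_n$ converges in both directions.

Replacing $n$ by $n+1$ in the limits gives $UW_\star^\pm=W_\star^\pm U_\star$ and
$U_\star\Omega_\star^\pm=\Omega_\star^\pm U$, and these relations extend to bounded Borel
functions by the spectral theorem. In particular, $W_\star^\pm=E^U_\ac W_\star^\pm$ and
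$\Omega_\star^\pm=E^{U_\star}_\ac\Omega_\star^\pm$. So these two operators are the limits of
$E^U_\ac U^{-n}j_\star U_\star^nE^{U_\star}_\ac$ and of its adjoint, whence
$\Omega_\star^\pm=(W_\star^\pm)^*$. Finally, \eqref{eq_complete} is the limit of the identity
$$
E^U_\ac=\sum_\star\big(U^{-n}j_\star U_\star^n\big)\big(U_\star^{-n}j_\star U^n\big)E^U_\ac.
\qedhere
$$
\end{proof}

To describe the initial sets, we need the velocities of the homogeneous walks. Write
$\widehat U_\star(k)=\sum_{j=1}^2\lambda_{\star,j}(k)\Pi_{\star,j}(k)$, with orthogonal
rank-one projections $\Pi_{\star,j}(k)$, as follows. If $a_\star<1$, the eigenvalues
$$
\lambda_{\star,j}(k):=\exp\Big(i\varphi_\star
-i(-1)^j\arccos\big(a_\star\cos(k+\theta_\star)\big)\Big)
$$
are distinct. If $a_\star=1$, then $\widehat U_\star(k)$ is diagonal, and we take its
diagonal entries in their natural order. In both cases $\lambda_{\star,j}$ and
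$\Pi_{\star,j}$ are smooth, and
\begin{equation}\label{eq_v}
v_{\star,j}(k):=\frac{i\lambda_{\star,j}'(k)}{\lambda_{\star,j}(k)}
=\begin{cases}
\dfrac{(-1)^ja_\star\sin(k+\theta_\star)}{\sqrt{1-a_\star^2\cos^2(k+\theta_\star)}}
&\hbox{if $a_\star<1$,}\\[2ex]
(-1)^j&\hbox{if $a_\star=1$.}
\end{cases}
\end{equation}
Let $V_\star$ be the bounded self-adjoint operator acting in Fourier space as multiplication
by $\sum_jv_{\star,j}\Pi_{\star,j}$. It vanishes if $a_\star=0$, and it has trivial kernel if
$a_\star>0$. The next lemma is known \cite{GJS04,Suz16}, and we include its short proof.

\begin{Lemma}\label{lemma_free}
For all $\xi\in\R$, one has
$\slim_{n\to\pm\infty}U_\star^{-n}\e^{i\xi Q/n}U_\star^n=\e^{i\xi V_\star}$.
\end{Lemma}

\begin{proof}
We omit the index $\star$. In Fourier space, $\e^{i\xi Q/n}$ is the translation by $\xi/n$,
which tends strongly to $1$. The operator in question is this translation followed by
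multiplication by the unitary matrix
$$
\widehat U(k)^{-n}\widehat U(k-\xi/n)^n
=\sum_{j,j'}\Big(\frac{\lambda_{j'}(k-\xi/n)}{\lambda_j(k)}\Big)^n\,
\Pi_j(k)\Pi_{j'}(k-\xi/n).
$$
For fixed $k$, the terms with $j\ne j'$ tend to $0$, and the others tend to
$\e^{i\xi v_j(k)}\Pi_j(k)$. Dominated convergence concludes the proof.
\end{proof}

Let $\chi_+:=\chi_{(0,\infty)}$ and $\chi_-:=\chi_{(-\infty,0)}$.

\begin{Proposition}\label{prop_initial}
One has
$$
(W_\ell^\pm)^*W_\ell^\pm=\chi_\mp(V_\ell),\quad
(W_\r^\pm)^*W_\r^\pm=\chi_\pm(V_\r),\quad
(W_\ell^\pm)^*W_\r^\pm=0.
$$
Thus $W^\pm(\Phi_\ell,\Phi_\r):=W_\ell^\pm\Phi_\ell+W_\r^\pm\Phi_\r$ defines a partial
isometry from $\H\oplus\H$ to $\H$, with initial set
$\H_0^\pm:=\chi_\mp(V_\ell)\H\oplus\chi_\pm(V_\r)\H$ and range $E^U_\ac\H$.
\end{Proposition}

\begin{proof}
If $a_\r=0$, both sides of the second identity vanish. Otherwise, take a unit vector $\Phi$.
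By Lemma \ref{lemma_free} and L\'evy's theorem, the spectral measure of $Q/n$ in the state
$U_\r^n\Phi$ converges weakly to that of $V_\r$ in the state $\Phi$. The limit has no atom
at $0$, so
$$
\|W_\r^\pm\Phi\|^2
=\lim_{n\to\pm\infty}\big\|\chi_{[0,\infty)}(\pm Q/n)U_\r^n\Phi\big\|^2
=\|\chi_\pm(V_\r)\Phi\|^2.
$$
This proves the second identity. The first is proved in the same way, and the third follows
from $j_\ell j_\r=0$. The range of $W^\pm$ is given by \eqref{eq_complete}.
\end{proof}

\begin{Remark}\label{rem_theta}
In \cite{RST2}, the wave operators are defined with $E^{U_\star}(\Theta)$ and $E^U(\Theta)$
in place of $E^{U_\star}_\ac$ and $E^U_\ac$, where
$$
\Theta:=\big(\sigma(U_\ell)\cup\sigma(U_\r)\big)\setminus
\big(\partial\sigma(U_\ell)\cup\partial\sigma(U_\r)\cup\sigma_{\rm p}(U)\big).
$$
These are the same projections. Indeed, $\sigma(U_\star)$ is disjoint from $\Theta$ if
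$a_\star=0$, and $\sigma(U_\star)\setminus\Theta$ is countable if $a_\star>0$. Hence
$E^{U_\star}(\Theta)=E^{U_\star}_\ac$. The intertwining relation and \eqref{eq_complete} then
give $E^U(\Theta)\ge E^U_\ac$, and Proposition \ref{prop_sc} gives the reverse inequality.
So $W_\star^\pm$ and $W^\pm$ are the operators $W_\pm(U,U_\star,j_\star,\Theta)$ and
$W_\pm(U,U_0,J,\Theta)$ of \cite{RST2}.
\end{Remark}

\section{Weak limit theorem}\label{sec_limit}

From now on we write $W_\star:=W_\star^+$, and we set
$V:=W_\ell V_\ell W_\ell^*+W_\r V_\r W_\r^*$.

\begin{Proposition}[Asymptotic velocity]\label{prop_velocity}
For all $\xi\in\R$,
$$
\slim_{n\to\infty}U^{-n}\e^{i\xi Q/n}U^n
=E^U_{\rm p}+\sum_\star W_\star\e^{i\xi V_\star}W_\star^*=\e^{i\xi V}.
$$
\end{Proposition}

\begin{proof}
By Proposition \ref{prop_sc}, it is enough to consider eigenvectors and vectors in
$E^U_\ac\H$. If $\Psi$ is an eigenvector, then
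$\|U^{-n}\e^{i\xi Q/n}U^n\Psi-\Psi\|=\|\e^{i\xi Q/n}\Psi-\Psi\|\to0$, while
$W_\star^*\Psi=0$. If $\Psi\in E^U_\ac\H$, we write
$$
U^{-n}\e^{i\xi Q/n}U^n\Psi
=\sum_\star\big(U^{-n}j_\star U_\star^n\big)
\big(U_\star^{-n}\e^{i\xi Q/n}U_\star^n\big)\big(U_\star^{-n}j_\star U^n\big)\Psi.
$$
All factors are contractions and $E^{U_\star}_\ac\in\{0,1\}$. So, by Theorem \ref{thm_wave}
and Lemma \ref{lemma_free}, the right-hand side tends to
$\sum_\star W_\star\e^{i\xi V_\star}W_\star^*\Psi$. This proves the first equality. The second
holds because $V$ vanishes on $E^U_{\rm p}\H$, and because $W^+$ maps $\H_0^+$, which
reduces $V_\ell\oplus V_\r$, unitarily onto $E^U_\ac\H$.
\end{proof}

Fix a unit vector $\Psi_{\rm in}\in\H$. The position $\X_n$ of the walker has the law
$\P(\X_n=x):=|(U^n\Psi_{\rm in})(x)|^2$. We denote the outgoing states and their velocity
distributions by
$$
\Phi_\star:=W_\star^*\Psi_{\rm in}\quad\hbox{and}\quad
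\mu_\star:=\big\|E^{V_\star}(\,\cdot\,)\Phi_\star\big\|^2.
$$

\begin{Theorem}[Weak limit theorem]\label{thm_limit}
Under Assumption \ref{ass}, $\X_n/n$ converges in law as $n\to\infty$ to a random variable
$\V$ with distribution
$$
\mu_\V=\big\|E^U_{\rm p}\Psi_{\rm in}\big\|^2\,\delta_0+\mu_\ell+\mu_\r.
$$
\end{Theorem}

\begin{proof}
The characteristic function of $\X_n/n$ is
$\langle\Psi_{\rm in},U^{-n}\e^{i\xi Q/n}U^n\Psi_{\rm in}\rangle$. By Proposition
\ref{prop_velocity}, it tends to
$\|E^U_{\rm p}\Psi_{\rm in}\|^2+\sum_\star\langle\Phi_\star,\e^{i\xi V_\star}\Phi_\star\rangle$,
which is the Fourier transform of $\mu_\V$. L\'evy's theorem gives the claim.
\end{proof}

It remains to compute $\mu_\star$. For $a\in[0,1]$, the Konno function is
$$
f_{\rm K}(\upsilon,a):=\frac{\sqrt{1-a^2}}{\pi(1-\upsilon^2)\sqrt{a^2-\upsilon^2}}
\quad\hbox{if $|\upsilon|<a$,}\qquad f_{\rm K}(\upsilon,a):=0\quad\hbox{otherwise.}
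$$
For $a_\star\in(0,1)$, $j\in\{1,2\}$, $m\in\{0,1\}$ and $|\upsilon|\le a_\star$, we set
$$
k_{\star,j,m}(\upsilon):=-\theta_\star+m\pi
+\arcsin\bigg(\frac{(-1)^{j+m}\sqrt{1-a_\star^2}\;\upsilon}{a_\star\sqrt{1-\upsilon^2}}\bigg).
$$

\begin{Theorem}\label{thm_density}
The distribution $\mu_\V$ is given by \eqref{eq_law}, with
$\kappa_0:=\|E^U_{\rm p}\Psi_{\rm in}\|^2$,
$$
\kappa_\star:=\begin{cases}\|\Phi_\star\|^2&\hbox{if $a_\star=1$,}\\
0&\hbox{otherwise,}\end{cases}
\qquad
w_\star:=\begin{cases}
\sum_{j,m}\big|\big(\Pi_{\star,j}\widehat\Phi_\star\big)\circ k_{\star,j,m}\big|^2
&\hbox{if $a_\star\in(0,1)$,}\\0&\hbox{otherwise.}\end{cases}
$$
The functions $w_\star$ are integrable with respect to
$f_{\rm K}(\upsilon,a_\star)\,\d\upsilon$, and the decomposition \eqref{eq_law} is unique.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop_initial}, $\mu_\ell$ is carried by $(-\infty,0)$ and $\mu_\r$ by
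$(0,\infty)$. If $a_\star=0$, then $\Phi_\star=0$. If $a_\star=1$, then
$\sigma(V_\star)=\{-1,1\}$, so $\mu_\star$ is the point mass $\|\Phi_\star\|^2$ at $-1$ for
$\star=\ell$ and at $1$ for $\star=\r$.

Let $a_\star\in(0,1)$, and omit the index $\star$. With $s:=k+\theta$, $b:=\sqrt{1-a^2}$ and
$\eta:=\sqrt{1-a^2\cos^2s}$, the formula \eqref{eq_v} yields
$$
1-v_j^2=\frac{b^2}{\eta^2},\qquad
a^2-v_j^2=\frac{a^2b^2\cos^2s}{\eta^2},\qquad
v_j'=\frac{(-1)^jab^2\cos s}{\eta^3}.
$$
Hence $v_j$ maps each of the two intervals $|s-m\pi|<\pi/2$ diffeomorphically onto $(-a,a)$,
with $|v_j'|^{-1}=\pi f_{\rm K}(v_j,a)$. The first identity and \eqref{eq_v} give
$\sin s=(-1)^jb\,v_j\big/\big(a\sqrt{1-v_j^2}\big)$, so the inverse map is $k_{j,m}$. The
change of variable $\upsilon=v_j(k)$ now shows, for each Borel set $B\subset\R$, that
$$
\mu(B)=\sum_j\int_0^{2\pi}\chi_B\big(v_j(k)\big)\big|\Pi_j(k)\widehat\Phi(k)\big|^2\,
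\frac{\d k}{2\pi}
=\int_{B\cap(-a,a)}\tfrac12w(\upsilon)f_{\rm K}(\upsilon,a)\,\d\upsilon.
$$
This proves \eqref{eq_law} and the integrability of $w_\star$.

Finally, in any decomposition of the form \eqref{eq_law}, the numbers
$\kappa_0,\kappa_\ell,\kappa_\r$ are the masses of $\mu_\V$ at $0,-1,1$. The last two terms are
the restrictions of its absolutely continuous part to $(-\infty,0)$ and $(0,\infty)$. They
determine $w_\star$ almost everywhere on the corresponding interval for the measure
$f_{\rm K}(\upsilon,a_\star)\,\d\upsilon$.
\end{proof}

\begin{Remark}
Theorem \ref{thm_density} gives $\P(\V=0)=\|E^U_{\rm p}\Psi_{\rm in}\|^2$. The criterion for
localisation found in \cite{RST2} thus remains valid for all summable coins, for instance
when $|C(x)-C_\star|$ is of order $|x|^{-1}(\log|x|)^{-2}$: the limit law has an atom at $0$
exactly when $\Psi_{\rm in}$ is not orthogonal to all the eigenvectors of $U$.
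\end{Remark}

\end{document}
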